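\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gt}{\mathfrak{g}_{\rm tot}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\usp}{\mathfrak{usp}}
\newcommand{\la}{\lambda}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}

\begin{document}

\title{Spin One Matter Fields in an Arbitrary Representation:\\ the Existence Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Massless spin one fields in a representation $R$ of a compact gauge algebra $\g$ can be coupled consistently when $\g\oplus R$ is itself a compact gauge algebra $\gt$. Azevedo et al.\ wrote this requirement as a system of quadratic equations and solved it in examples. We treat every $\g$ and every $R$, starting from an equivalent identity between characters. For fixed $\g$, we show that there are at most $O(d^{5/4})$ inequivalent solutions with $\gt$ simple, where $d=\dim\g+\dim R$, and that all of them can be found in polynomial time. Our main result concerns the case where $\gt$ need not be simple. The existence of a solution is then an NP-complete problem for every fixed $\g\neq0$, in particular for $\uu(1)$, $\su(2)$ and the electroweak algebra.
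\end{abstract}

\tableofcontents

\section{Introduction}

In 1963 Arnowitt and Deser~\cite{AD} found that a massless charged vector field and the photon interact consistently only as components of an $\su(2)$ Yang-Mills field. At about the same time, Ogievetsky and Polubarinov~\cite{OP} were led to Yang-Mills theory for any number of interacting massless vectors. Azevedo, Del Cima, Dias, Franco, Pereira and Piguet~\cite{source} recently based a definition of spin one matter on this fact. Given a gauge algebra $\g$ and a representation $R$, they ask for a total gauge algebra $\gt=\g\oplus R$ with a definite Killing form. They obtain quadratic equations for the couplings and solve them in several cases. For $\g=\uu(1)\oplus\su(2)$, their computer calculation covers a charged multiplet of isospin $1/2\le I\le10$ and finds solutions only for $I=1/2$ and $1$.

In geometric language, the question is whether $R$ is the isotropy representation of a compact homogeneous space. For irreducible $R$ it is answered by Cartan's list of symmetric spaces and by the classification of Manturov, Wolf and Kr\"amer (see~\cite{Wolf}). The case of two irreducible summands and a simple $\gt$ is treated in~\cite{DK}. For general $R$, Kostant~\cite{Kostant99} characterized the existence of the bracket by an identity in the Clifford algebra of $R$; see also~\cite{MS} for the symmetric case. Kostant's identity is again a quadratic equation, for an unknown invariant three-form. The theory of subalgebras~\cite{Dynkin,Slansky} goes in the opposite direction, from $\gt$ to $R$. The complexity of a different problem, the conjugacy of matrix Lie algebras, was studied by Grochow~\cite{Grochow}. We know of no earlier determination of the complexity of the present one.

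In the present paper $R$ is arbitrary. We fix a compact $\g\ne0$ and prove the following.
\begin{enumerate}
\item The quadratic equations are equivalent to an additive identity between characters (Theorem~\ref{th1}).
\item There are $O(d^{5/4})$ solutions at most with $\gt$ simple, and they can be constructed in polynomial time (Theorem~\ref{th2}).
\item Deciding whether any solution exists is NP-complete (Theorem~\ref{th3}).
\end{enumerate}
The first statement is an elementary consequence of the classification of simple Lie algebras, and serves as our tool. The second adapts known methods for recovering a set from its sums or differences~\cite{SS,RS,LSS}. The third is the main result. It shows that, unless $\mathrm{P}=\mathrm{NP}$, the second cannot be extended to semisimple total algebras for any choice of $\g$.

Section~\ref{s2} treats electrically charged fields, where the mechanism is easiest to see. Section~\ref{s3} contains the general results and Section~\ref{s4} some examples. The facts on Lie algebras that we need are collected in the Appendix. No computer calculation is used.

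\section{The theory of many electrically charged vector fields}\label{s2}

Let $\g=\uu(1)$, with generator $\tau_0$. The matter content is a list of charges, and we ask whether it can come from the adjoint action of $\tau_0$ in a compact algebra. We shall encode a graph in this list.

A graph is tripartite if its vertices can be given three colours in such a way that no edge joins two vertices of the same colour. Such a graph does not contain four mutually adjacent vertices. Building on work of Holyer~\cite{Holyer}, Colbourn~\cite{Colbourn} proved that
\begin{quote}
\emph{it is NP-complete to decide whether the edges of a tripartite graph can be partitioned into triangles.}
\end{quote}
Throughout the paper, $\Gamma$ is a tripartite graph with vertices $1,\dots,p$ and $m>0$ edges. We assume that $3$ divides $m$ and that each vertex $v$ has a positive even degree $2\nu_v$, so that $\sum_v\nu_v=m$. This is no restriction: isolated vertices can be deleted, and a graph violating the other conditions has no triangle partition and can be replaced by a hexagon.

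We use the standard device of labelling the vertices by integers with distinct sums:
\begin{equation}\label{sidon}
s_v=v+qv^2+q^2v^3,\qquad q=3p^2+1 .
\end{equation}
From $s_u+s_v+s_w$, written in base $q$, one reads off the first three power sums of $u,v,w$. Hence this sum determines the multiset $\{u,v,w\}$. It follows that $s_u+s_v$ determines $\{u,v\}$, and that different oriented edges have different non-zero values of $s_u-s_v$.

The matter content $R_\Gamma$ consists of one complex field of charge $s_u-s_v$ for each edge $uv$, together with $2m/3-1$ real neutral fields. With the photon, there are $2m/3$ neutral fields.

Suppose that $\Gamma$ has a triangle partition. Take one $\su(3)$ for each triangle $uvw$, and let the component of $\tau_0$ in it be the traceless part of $i\,{\rm diag}(s_u,s_v,s_w)$. The direct sum has exactly the required field content.

Conversely, let $\gt$ be a compact algebra with this content; we allow it to have a centre. Choose a Cartan subalgebra containing $\tau_0$. The charged roots correspond bijectively to the oriented edges of $\Gamma$. If three charged roots add up to zero, then by (\ref{sidon}) the three edges have the same multiset of initial and of final vertices. They therefore form a triangle.

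Consider a simple ideal having a charged root $\alpha$. A neutral root $\beta$ must be orthogonal to $\alpha$, since otherwise the reflection of $\alpha$ in $\beta$ would be a second root of the same charge. The root system is irreducible, so all its roots are charged. Two further possibilities are excluded.
\begin{itemize}
\item A multiple bond in the Dynkin diagram gives roots $\alpha,\beta,\alpha+\beta,\alpha+2\beta$. These four distinct edges would form two triangles with two edges in common, which is impossible.
\item A subsystem $A_3$ gives six edges forming four triangles, any two of which share an edge, each edge lying in two of them. Let two of the triangles be $uvx$ and $uvy$. A third one shares with each of them an edge other than $uv$, so it contains $x$ and $y$. Then $u,v,x,y$ are mutually adjacent, which is impossible.
\end{itemize}
The ideal is thus $\su(2)$, with one edge and one neutral field, or $\su(3)$, with a triangle and two neutral fields. If there are $t_2$ ideals of the first kind and $t_3$ of the second, then
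\[
t_2+3t_3=m,\qquad t_2+2t_3\le 2m/3 .
\]
This forces $t_2=0$. We conclude that \emph{$R_\Gamma$ admits a total algebra if and only if $\Gamma$ has a triangle partition.} The number of fields and all the charges are bounded by a polynomial in $m$.

\section{Spin one matter in a Yang-Mills theory}\label{s3}

\subsection{The total algebra and its character}

Let $\g$ be the direct sum of a compact semisimple algebra $\g_{\rm S}$ and of any number of $\uu(1)$'s. Let $R$ be a real orthogonal representation; a complex multiplet is counted together with its conjugate. The conditions of~\cite{source} say that $\gt$ contains $\g$, that
\begin{equation}\label{def}
\gt\cong\g\oplus R\quad\mbox{as a representation of }\g,
\end{equation}
and that the Killing form is definite, i.e., that $\gt$ is compact and semisimple. We call such an algebra a \emph{solution}. Two solutions are equivalent if they are related by an isomorphism which is the identity on $\g$. We assume that the centre of $\g$ acts faithfully on $R$. This is necessary, since an element of the kernel would be central in $\gt$.

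Write $\gt$ as a sum of simple ideals. The inclusion of $\g$ amounts to a homomorphism into each of them. For a classical ideal, such a homomorphism is an $N$-dimensional representation $V$ of $\g$, and the ideal transforms as follows:\footnote{The algebra $\usp(N)$ is the compact symplectic algebra of $N\times N$ matrices. The representation $V$ may be reducible or trivial.}
\begin{equation}\label{table}
\begin{array}{lll}
\su(N),\ N\ge2, & V \mbox{ unitary and traceless}, & V\otimes V^*-1,\\
\so(N),\ N\ge7, & V \mbox{ orthogonal}, & \Lambda^2V,\\
\usp(N),\ N\ge4, & V \mbox{ symplectic}, & S^2V .
\end{array}
\end{equation}
The homomorphisms into the five exceptional algebras are described by a finite table depending only on $\g$, together with a choice of charges (Appendix~\ref{exc}). By an \emph{elementary character} we mean the character of a simple compact algebra under a homomorphism from $\g$, that is, one of (\ref{table}) or an exceptional one.

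A solution gives a decomposition
\begin{equation}\label{crit}
\chi_\g+\chi_R=\sum_\sigma\chi_\sigma
\end{equation}
into elementary characters. Conversely, given (\ref{crit}), let $\gt$ be the sum of the corresponding simple algebras. Characters determine representations, so (\ref{def}) holds. The homomorphism $\g\to\gt$ is injective, because $\g$ acts faithfully on $\g\oplus R$. The matter generators $w_i$ form a basis of the orthogonal complement of $\g$, and the couplings $S_{ij}{}^0$, $S_{ij}{}^a$, $t_{ij}{}^k$ of~\cite{source} are the components of $[w_i,w_j]$. We have obtained:

\begin{theorem}\label{th1}
A solution exists if and only if $\chi_\g+\chi_R$ is a sum of elementary characters. Up to equivalence, every solution arises from such a sum by the construction above.
\end{theorem}

For algorithmic statements, $\g$ is fixed and $R$ is given by the full list of its weights. The coordinates of a weight are its Dynkin labels and its $\uu(1)$ charges, which we take to be integers. Put $d=\dim\g+\dim R$. The \emph{size} $n$ of the problem is the larger of $d$ and of the absolute values of the coordinates of the weights of $\g\oplus R$. ``Polynomial'' always means polynomial in $n$. Our hardness result thus does not rely on exponentially large charges or multiplicities.

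A decomposition (\ref{crit}) has at most $d$ terms. It can be presented by listing the weights of the $V$'s and the exceptional data, and it can be checked in polynomial time (Appendices~\ref{char} and~\ref{exc}). The existence problem therefore belongs to NP.

\subsection{Simple total algebra}\label{simple}

Suppose that (\ref{crit}) has a single term. In each line of (\ref{table}), $N$ is fixed by $d$. We must recover the weights $x_1,\dots,x_N$ of $V$ from those of $\g\oplus R$. In each case we produce a short list of candidates. Each candidate is then tested for being a representation of the right type which satisfies (\ref{crit}).

\subsubsection*{Symplectic and orthogonal cases:}

We know the multiset of sums $x_i+x_j$, with $i\le j$ or $i<j$ respectively. This is a reconstruction problem of the kind studied in~\cite{SS}. Order the weights lexicographically, $x_1\ge\dots\ge x_N$. If $x_1,\dots,x_l$ are known, delete from the multiset the sums formed among them. The largest remaining sum is $x_1+x_{l+1}$. Hence $x_1$ determines all the weights.

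In the symplectic case $2x_1$ is the largest sum, so there is one candidate. In the orthogonal case the two largest sums are $x_1+x_2$ and $x_1+x_3$, and
\[
2x_1=(x_1+x_2)+(x_1+x_3)-(x_2+x_3).
\]
The last term is one of the $d$ given weights, so there are at most $d$ candidates.

\subsubsection*{Unitary case:}

Now we know the differences $x_i-x_j$. We reduce to one variable and follow the factorization method of~\cite{RS,LSS}. The linear form $\ell(x)=\sum_j x^{(j)}(2n+1)^{j-1}$ is injective on integer vectors whose coordinates $x^{(j)}$ lie in $[-n,n]$. Let $x_0$ be the weight of $V$ with the smallest value of $\ell$, and put $f(z)=\sum_i z^{\ell(x_i-x_0)}$. Then
\begin{equation}\label{ff}
f(z)f(1/z)=1+\sum_{\mu}z^{\ell(\mu)},\qquad f(0)\ne0,\qquad f(1)=N,
\end{equation}
where $\mu$ runs over the weights of $\g\oplus R$. The polynomial $f$ determines the differences $x_i-x_0$, and tracelessness then fixes $x_0$.

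Clear the denominator in (\ref{ff}) and factor the right-hand side over the integers. Its degree is polynomial in $n$, so this takes polynomial time~\cite{LLL}. For an irreducible factor $\pi$ put $\pi^*(z)=z^{\deg\pi}\pi(1/z)$. If $\pi^*=\pm\pi$, the multiplicity of $\pi$ in $f$ is half of its multiplicity in (\ref{ff}). Otherwise the multiplicities of $\pi$ and $\pi^*$ in $f$ have a known sum $e_\pi$. The constant factor is fixed by $f(1)=N$. There are thus at most $\prod(e_\pi+1)\le2^e$ candidates, where $e=\sum e_\pi$ and each pair $\{\pi,\pi^*\}$ is counted once.

To bound $e$, use the Mahler measure $M$, the geometric mean of the modulus of a polynomial on the unit circle. It is multiplicative, and at least $1$ on non-zero integer polynomials. By Smyth's theorem~\cite{Smyth}, an irreducible integer polynomial with $\pi(0)\neq0$ and $\pi^*\ne\pm\pi$ has $M(\pi)\ge\theta$, where $\theta=1.3247\ldots$ is the real root of $\theta^3=\theta+1$. If a solution exists, then
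\[
\theta^e\le M(f)\le f(1)=N .
\]
Since $2<\theta^{5/2}$, this gives $2^e\le N^{5/2}=(d+1)^{5/4}$. If $2^e$ exceeds this bound, the unitary case is discarded at once.

\medskip
The representation $V$ determines the solution up to equivalence. An exceptional $\gt$ requires $d\le248$ and contributes a bounded number of candidates. This proves:

\begin{theorem}\label{th2}
For fixed $\g$ there are at most $(d+1)^{5/4}+d+C_\g$ inequivalent solutions with $\gt$ simple, where $C_\g$ depends only on $\g$. A list containing a representative of each of them can be computed in polynomial time.
\end{theorem}

\subsection{Non-simple total algebra}\label{hard}

We now let $\gt$ have any number of ideals, and take the initial algebra $\g$ to be simple. We can no longer assign charges freely as in Section~\ref{s2}. Each edge of $\Gamma$ will instead be represented by a tensor product. Different tensor products have many constituents in common, so the difficulty is to exclude unintended ways of regrouping them into Lie algebras.

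Let $V_\la$ be the irreducible representation of highest weight $\la$, let $\alpha_j$ be the simple roots, and let $\rho$ be half the sum of the positive roots. Put
\[
h(\mu)=\sum_{\alpha>0}\pair{\mu}{\alpha},\qquad
Q(z)=\prod_{\alpha>0}\bigl(1-z^{2\pair{\rho}{\alpha}}\bigr),
\]
so that $h(\alpha_j)=2$. We specialize characters by $\chi(z)=\sum_\mu z^{-h(\mu)}$, the sum running over the weights. We need four facts, explained in the Appendix.
\begin{itemize}
\item[(a)] A self-dual $V_\la$ is orthogonal if $h(\la)$ is even and symplectic if it is odd.
\item[(b)] $Q(z)\chi_\la(z)=z^{-h(\la)}\prod_{\alpha>0}\bigl(1-z^{2\pair{\la+\rho}{\alpha}}\bigr)$.
\item[(c)] $Q(z)^2/Q(z^2)=a(z)/b(z)$, where the polynomials $a$ and $b$ satisfy $a(1)=0\ne b(1)$ and $b(i)=0\neq a(i)$.
\item[(d)] There is an integer $c\ge1$, depending only on $\g$, with the following property. If $V_\la$ is self-dual and all its Dynkin labels are at least $3$, the adjoint representation occurs exactly $c$ times in $\Lambda^2V_\la$ (orthogonal case) or in $S^2V_\la$ (symplectic case).
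\end{itemize}

\subsubsection*{The matter content:}

Let $D\ge1$ bound the degrees of $a$ and $b$. Let $C$ be a positive integer depending only on $\g$, to be specified below. With $s_v$ as in (\ref{sidon}), define
\begin{equation}\label{const}
\Delta=D(Cm^2+1),\qquad \delta_v=4\Delta\,h(\rho)\,s_v,\qquad T=2\max_v\delta_v+3\Delta .
\end{equation}
For distinct unordered pairs $\{u,v\}$, with $u=v$ allowed, the numbers $\delta_u+\delta_v$ differ by at least $4\Delta$.

To the vertex $v$ we assign the representation $V_v$ of highest weight
\[
\la_v=2(T-2\Delta s_v)\rho .
\]
It is self-dual, it is orthogonal by (a), and its Dynkin labels are at least $6$. Define the \emph{depth} of a weight by $\delta(\la)=h(2T\rho-\la)$. Then $\delta(\la_v)=\delta_v$, and $\delta(\la)$ has the same parity as $h(\la)$. The matter content $R_\Gamma$ is defined by removing one adjoint representation from
\begin{equation}\label{E}
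E=\g\oplus R_\Gamma=\bigoplus_v\nu_v\,\Lambda^2V_v\ \oplus\bigoplus_{{\rm edges}\ uv}V_u\otimes V_v .
\end{equation}
Since $\dim V_v\le(2T+1)^{\dim\g}$, the size of $R_\Gamma$ is polynomial in $m$. Its weights can be computed in polynomial time from Weyl's formula.

By Schur's lemma, $E$ has no singlet. For $u\ne v$ the difference $\la_u-\la_v$ is neither zero nor a root, so $V_u\otimes V_v$ contains no adjoint representation, by (\ref{adj}). Thus, by (d),
\begin{equation}\label{budget}
E\ \mbox{contains the adjoint representation exactly $cm$ times.}
\end{equation}

If $\Gamma$ has a triangle partition, each vertex $v$ lies in $\nu_v$ triangles. Then
\[
\gt=\bigoplus_{{\rm triangles}\ uvw}\so(V_u\oplus V_v\oplus V_w)
\]
transforms as $E$, and is a solution. The rest of this subsection proves the converse.

\subsubsection*{The ideals of an arbitrary solution:}

Let $\gt$ be any compact algebra transforming as $E$ under a homomorphism from $\g$. As there are no singlets, it has no centre, and $\g$ maps non-trivially into each simple ideal. Each ideal therefore contains an adjoint representation of $\g$.

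The absence of singlets also restricts the representations $V$ in (\ref{table}). For $\su(N)$, $V$ must be irreducible. For $\so(N)$ or $\usp(N)$, $V$ must be a sum of inequivalent self-dual irreducible representations, all of the same type as $V$. Indeed, a repeated self-dual constituent, a pair of mutually dual constituents, or a constituent of the opposite type would produce a singlet.

We call \emph{parts} the irreducible constituents of the $V$'s of the orthogonal and symplectic ideals. A representation occurring in several ideals is counted once for each. A non-trivial part $V_\la$ contributes an adjoint representation in $\Lambda^2V_\la$ or $S^2V_\la$, and an ideal has at most one trivial part. By (\ref{budget}) there are at most $cm$ ideals and at most $2cm$ parts.

We claim that every part satisfies
\begin{equation}\label{deep}
\pair{\la}{\alpha_j}\ge 2T-\delta(\la)-2\qquad\mbox{for all }j .
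\end{equation}
For $\la=0$ this holds because $\delta(0)\ge2T$. For $\la\ne0$ there is a simple root $\alpha_l$ such that $2\la-\alpha_l$ is a weight of both $\Lambda^2V_\la$ and $S^2V_\la$, hence of $E$. By (\ref{E}), it has the form
\[
2\la-\alpha_l=4T\rho-\sum_jk_j\alpha_j,\qquad k_j\ge0 .
\]
Applying $h$ gives $\sum_jk_j=\delta(\la)+1$. The off-diagonal Cartan integers lie between $-3$ and $0$, so pairing with $\alpha_j^\vee$ gives
\[
2\pair{\la}{\alpha_j}\ge4T-3-2k_j\ge 4T-5-2\delta(\la).
\]
The claim follows, since Dynkin labels are integers.

\subsubsection*{A lacunary identity:}

Put $h_0=h(2T\rho)$. For any dominant $\la$, fact (b) gives
\[
P_\la(z):=z^{h_0}Q(z)\chi_\la(z)=z^{\delta(\la)}\prod_{\alpha>0}\bigl(1-z^{2\pair{\la+\rho}{\alpha}}\bigr).
\]
The number of terms of $P_\la$ is bounded in terms of $\g$ alone. If $\la$ is a part or one of the $\la_v$, it satisfies (\ref{deep}), and therefore
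\begin{equation}\label{lead}
P_\la(z)=z^{\delta(\la)}+\mbox{terms of degree at least }T .
\end{equation}

The character of an orthogonal or symplectic ideal is $\frac12[\chi_V(z)^2\mp\chi_V(z^2)]$. By (a) and (c), multiplication by $2z^{2h_0}Q(z)^2$ turns it into
\[
\Bigl(\sum_\la P_\la(z)\Bigr)^2-\frac{a(z)}{b(z)}\sum_\la(-1)^{\delta(\la)}P_\la(z^2),
\]
the sums running over its parts. For a unitary ideal, with $V=V_\la$ and $V^*=V_{\la^*}$, the same multiplication gives $2P_\la P_{\la^*}-2z^{2h_0}Q^2$. This has a bounded number of terms, and so has the result for an exceptional ideal. Adding all ideals, we get
\[
2z^{2h_0}Q^2\chi_{\gt}=A-\frac ab\,B,\qquad
B=\sum_{\rm parts}(-1)^{\delta(\la)}P_\la(z^2),
\]
where $A$ collects the squares and the unitary and exceptional contributions. The same calculation for (\ref{E}) gives $A_0-(a/b)B_0$, with
\[
A_0=\sum_v\nu_vP_{\la_v}^2+2\sum_{{\rm edges}\ uv}P_{\la_u}P_{\la_v},\qquad
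B_0=\sum_v\nu_vP_{\la_v}(z^2).
\]
Hence
\begin{equation}\label{main}
b\,(A-A_0)=a\,(B-B_0).
\end{equation}

Let $X$ be the set of exponents occurring in any of the Laurent polynomials $A,B,A_0,B_0$. Our bounds on the numbers of ideals and parts give $|X|\le Cm^2$, with $C$ depending only on $\g$, and not on $\Delta$, $T$ or the solution. This is the constant used in (\ref{const}).

We now split (\ref{main}) at its gaps, as is usual for lacunary polynomials. Call a subset $J\subset X$ \emph{isolated} if each of its elements is at a distance greater than $D$ from each element of $X\setminus J$. Denote by $A^J$ the sum of the terms of $A$ with exponents in $J$, and similarly for the other polynomials. Multiplication by $a$ or $b$ raises an exponent by at most $D$. So (\ref{main}) remains true when all four polynomials are restricted to an isolated $J$. Evaluating at $z=i$ and at $z=1$, and using (c), we find
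\begin{equation}\label{two}
B^J(i)=B_0^J(i),\qquad A^J(1)=A^J_0(1)\qquad\mbox{for every isolated }J .
\end{equation}

\subsubsection*{Recovering the vertices:}

Let $J_v$ be the set of elements of $X$ that can be reached from $2\delta_v$ by steps of length at most $D$ within $X$. It is isolated. Since $|X|\le Cm^2$, it lies within a distance $\Delta$ of $2\delta_v$. In particular the $J_v$ are disjoint and lie below $T$.

By (\ref{lead}), a part contributes to $B^{J_v}$ precisely when $2\delta(\la)\in J_v$. Its contribution at $z=i$ is then
\[
(-1)^{\delta(\la)}\,i^{2\delta(\la)}=1 .
\]
Orthogonal and symplectic parts thus contribute with the same sign, and cannot cancel. The first equation (\ref{two}) says that exactly $\nu_v$ parts have $2\delta(\la)\in J_v$. We give these parts the label $v$.

There are $\sum_v\nu_v=m$ labelled parts. They have $\delta(\la)<T$, so by (\ref{deep}) their Dynkin labels are at least $T-1\ge3$. By (d) they contribute $cm$ adjoint representations, which exhausts (\ref{budget}). Consequently \emph{there is no unitary or exceptional ideal, and every non-trivial part is labelled.}

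\subsubsection*{Recovering the edges:}

Let $k_{\sigma v}$ be the number of parts with label $v$ in the ideal $\sigma$, so that $\sum_\sigma k_{\sigma v}=\nu_v$. Now $A$ is just the sum over the ideals of $(\sum_\la P_\la)^2$. A part labelled $v$ has $|\delta(\la)-\delta_v|\le\Delta/2$, and a trivial part has depth at least $2T$. By (\ref{lead}), every element of $X$ below $T$ therefore lies within $\Delta$ of some $\delta_u+\delta_v$.

These numbers are at least $4\Delta$ apart and at most $T-3\Delta$. Hence each set
\[
J=X\cap[\delta_u+\delta_v-\Delta,\ \delta_u+\delta_v+\Delta]
\]
is isolated. The second equation (\ref{two}), for $u=v$ and for $u\ne v$, gives
\begin{equation}\label{gram}
\sum_\sigma k_{\sigma v}^2=\nu_v,\qquad
\sum_\sigma k_{\sigma u}k_{\sigma v}=
\begin{cases}1&\mbox{if $uv$ is an edge,}\\0&\mbox{otherwise.}\end{cases}
\end{equation}
Comparing the first equation with $\sum_\sigma k_{\sigma v}=\nu_v$, we see that each $k_{\sigma v}$ is $0$ or $1$. By the second, the sets $\{v:k_{\sigma v}=1\}$ are cliques of $\Gamma$ which cover each edge exactly once.

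Since $\Gamma$ is tripartite, a clique has at most three vertices. The vertex $v$ belongs to $\nu_v$ of our cliques, and these must cover its $2\nu_v$ edges. Each of them is therefore a triangle. We have shown, for every simple $\g$, that \emph{$R_\Gamma$ admits a total algebra if and only if $\Gamma$ has a triangle partition.}

\subsection{Arbitrary initial algebra}

Any compact $\g\ne0$ can be written as $\g_1\oplus\uu(1)^l\oplus\g'$, where $\g_1$ is simple or equal to $\uu(1)$ and $\g'$ is semisimple or zero. Take the representation $R_\Gamma$ of $\g_1$ constructed above, with the other summands acting trivially. For each of the $l$ remaining Abelian generators $y$, add one complex field having unit charge under $y$ and neutral under the other summands. Let $\Pi_y$ be the corresponding real plane.

If $\Gamma$ has a triangle partition, the sum of a solution for $\g_1$ and of $\su(2)^l\oplus\g'$ is a solution for $\g$.

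Conversely, let $\gt$ be a compact algebra with this field content. The subalgebra $\g'$ commutes with a complementary subspace, so it is an ideal. For each $y$ we have $\gt=\ker({\rm ad}\,y)\oplus\Pi_y$, and the kernel preserves $\Pi_y$. By the Jacobi identity, $\Pi_y+[\Pi_y,\Pi_y]$ is an ideal. It has dimension at most $3$ and is not central, so it is $\su(2)$. Both $\g_1$ and the other Abelian generators act trivially on it, because they act trivially on $\Pi_y$. In particular these $l$ ideals are distinct.

Removing them and $\g'$ leaves a compact algebra which transforms under $\g_1$ as $\g_1\oplus R_\Gamma$. By Section~\ref{s2} or Subsection~\ref{hard}, $\Gamma$ has a triangle partition. Together with Colbourn's theorem and membership in NP, this proves our main result.

\begin{theorem}\label{th3}
For every fixed compact Lie algebra $\g\ne0$, it is NP-complete to decide whether spin one matter in a given representation $R$ admits a total gauge algebra. If $\g$ is simple, this remains true for representations $R$ without singlets.
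\end{theorem}

Our converse arguments allowed $\gt$ to have a centre. The theorem therefore also holds if the action may be built from any positive invariant metric instead of the Killing form. In that case one simply allows an additional non-negative integer on the right-hand side of (\ref{crit}).

\section{Examples}\label{s4}

\subsection{Initial Lie algebra is $\uu(1)\oplus\su(2)$}

By Theorem~\ref{th3} the general electroweak problem is NP-complete. The case studied numerically in~\cite{source} is easy, because it has no field of zero hypercharge. It can be settled for all isospins by a classical argument, which we recall for comparison.

Let $R$ be any sum of multiplets of non-zero hypercharge. The centralizer of $\uu(1)$ in $\gt$ is then $\g$, so $\gt$ has rank two. We may choose its simple roots so that one, $\alpha$, is the root of $\su(2)$, and the other, $\beta$, has hypercharge $Y>0$. The multiplets are the $\alpha$-strings of roots. Writing them as $(I)_Y$ and omitting their conjugates, the complete list is
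\[
\begin{array}{ll}
\su(2)\oplus\su(2): & (0)_Y,\\
\su(3): & (\tfrac12)_Y,\\
\so(5): & (1)_Y\quad\mbox{or}\quad(\tfrac12)_Y\oplus(0)_{2Y},\\
G_2: & (\tfrac32)_Y\oplus(0)_{2Y}\quad\mbox{or}\quad(\tfrac12)_Y\oplus(0)_{2Y}\oplus(\tfrac12)_{3Y}.
\end{array}
\]
Thus a single charged multiplet is admissible exactly when $I\le1$.

\subsection{Initial Lie algebra is $\uu(1)$}

The unitary case of Subsection~\ref{simple} can have several solutions. The two sets
\[
\{0,1,4,10,12,17\},\qquad\{0,1,8,11,13,17\}
\]
have the same positive differences, namely $1,2,\dots,13,16,17$~\cite{Bloom}. They are not related by a translation or a reflection. Complex fields with these fifteen charges, together with four neutral matter fields, therefore admit two inequivalent couplings to the photon, both with $\gt=\su(6)$.

\subsection{Initial Lie algebra is $\so(3)$}

The bound of Theorem~\ref{th2} fails for non-simple total algebras. Both $\Lambda^2$ of isospin $j$ and $S^2$ of isospin $j-\frac12$, for integer $j$, consist of the isospins $1,3,\dots,2j-1$. For $j\ge3$ they give the non-isomorphic algebras $\so(2j+1)$ and $\usp(2j)$. Let $\g\oplus R$ be the sum of these representations for $j=3,\dots,k+2$. Then $d=O(k^3)$, while independent choices for each $j$ give $2^k$ non-isomorphic total algebras.

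\section{Conclusion}

We have considered the coupling problem of~\cite{source} for an arbitrary compact initial algebra and an arbitrary matter representation. If the total algebra is required to be simple, as in grand unification, the problem is solved by an explicit polynomial-time procedure. If it is not, the character identity (\ref{crit}) still gives all solutions, but deciding whether there is one is NP-complete for every non-zero initial algebra.

This limits what can be expected from further work on the general case. Unless $\mathrm{P}=\mathrm{NP}$, no necessary and sufficient condition on $R$ can be tested in polynomial time. Unless $\mathrm{NP}=\mathrm{coNP}$, there is not even a system of short, efficiently verifiable no-go arguments covering all inadmissible $R$. In geometric terms, the same statements apply to the recognition of isotropy representations of compact homogeneous spaces with a prescribed isotropy algebra.

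Our construction uses a number of simple ideals that grows with the size of $R$. We have not determined the complexity when this number is fixed and greater than one.

\appendix
\section{Topics on Lie algebras}

\subsection{Characters}\label{char}

Fact (a) is the standard rule for the type of a self-dual representation~\cite[Ch.~VIII, \S7]{Bourbaki}. Fact (b) is Weyl's character formula evaluated along the sum of the positive coroots, where the denominator identity factorizes its numerator and denominator.

To test whether a list of weights comes from a representation, multiply its formal sum by the Weyl denominator. The product must be antisymmetric under the Weyl group, and its coefficients at the strictly dominant weights, which are the multiplicities, must be non-negative. The representation is orthogonal (symplectic) if and only if it is self-dual and its symplectic (orthogonal) irreducible constituents have even multiplicities. For fixed $\g$ all of this takes polynomial time.

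\subsection{Proof of (c)}

Let $n_k$ be the number of positive coroots of height $k$. Then
\[
\frac{Q(z)^2}{Q(z^2)}=\prod_k\left(\frac{1-z^{2k}}{1+z^{2k}}\right)^{n_k}.
\]
This vanishes at $z=1$. At $z=i$ it has a pole of order $(n_1-n_2)+(n_3-n_4)+\cdots$. The $n_k$ are non-increasing, being weight multiplicities for a principal $\mathfrak{sl}(2)$~\cite{Kostant59}. Moreover $n_1-n_2=1$, because $n_1$ and $n_2$ count the nodes and the bonds of the Dynkin diagram, which is a tree. The order of the pole is thus positive. Writing the fraction in lowest terms gives (c).

\subsection{Proof of (d)}

Fact (d) is a special case of results of King and Wybourne and of Le Floch and Smilga~\cite{KW,LFS}. We include a proof, working over $\mathbb{C}$. Let $r$ be the rank of $\g$ and $\mathfrak{t}$ a Cartan subalgebra. If all labels of $\la$ are at least $3$, then $\la+\alpha$ is dominant for every root $\alpha$, and Weyl's formula gives
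\begin{equation}\label{adj}
\g\otimes V_\la=r\,V_\la\oplus\bigoplus_{\alpha}V_{\la+\alpha}.
\end{equation}
For self-dual $V_\la$, the space of intertwiners $\varphi:V_\la\otimes V_\la\to\g$ therefore has dimension $r$.

Let $\xi_+$ be a highest weight vector. Let $w$ be a group element representing the longest Weyl element $w_0$, and put $\xi_-=w\xi_+$. The vector $\xi_+\otimes\xi_-$ has weight zero and generates $V_\la\otimes V_\la$. Thus $\varphi\mapsto\varphi(\xi_+\otimes\xi_-)$ is an injection into $\mathfrak{t}$, and by dimension a bijection.

Let $\epsilon=\pm1$ be the symmetry sign of the invariant bilinear form on $V_\la$. The vector $w\xi_-=w^2\xi_+$ is a multiple of $\xi_+$. Since $(\xi_+,\xi_-)=(\xi_-,w\xi_-)$ is non-zero, the multiple is $\epsilon$. Hence
\[
w_0\,\varphi(\xi_+\otimes\xi_-)=\epsilon\,\varphi(\xi_-\otimes\xi_+).
\]
The intertwiners which factor through $\Lambda^2V_\la$ for $\epsilon=1$, or through $S^2V_\la$ for $\epsilon=-1$, therefore correspond to the kernel of $1+w_0$ on $\mathfrak{t}$. Its dimension $c$ does not depend on $\la$. It is positive, since the kernel contains the sum of the positive coroots.

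\subsection{Exceptional ideals}\label{exc}

Up to conjugation there are finitely many homomorphisms of $\g_{\rm S}$ into a given exceptional algebra (see~\cite{Dynkin}). For each of them, fix a maximal Abelian subalgebra $\mathfrak{a}$ of the centralizer of the image. Fix also a Cartan subalgebra containing $\mathfrak{a}$ and the image of a Cartan subalgebra of $\g_{\rm S}$. These data form a finite table depending only on $\g$.

After a conjugation, any extension of the homomorphism to $\g$ sends the centre of $\g$ into $\mathfrak{a}$. It is determined by the charges of the simple roots, of which there are at most eight. These charges must occur in $\g\oplus R$, and membership in $\mathfrak{a}$ imposes fixed rational linear conditions on them. There are thus $O(d^8)$ candidates, and the character of each is computed directly from the roots.

\end{document}
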